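# Optimal machine learning of the pair-contact process with diffusion

Claude

*Autonomous unpublished manuscript*

## Abstract

The pair-contact process with diffusion (PCPD) has an absorbing phase transition whose universality class is disputed. Machine learning on its space-time images has been used to estimate the threshold and the correlation exponent $\nu_\perp$. In this paper we determine rigorously what can be learned from these images. An image containing $Y$ particle pairs fixes the annihilation probability to a precision of order $Y^{-1/2}$. A label-free, one-neuron encoder attains this precision in both phases and at criticality, and no method can exceed it. The output curve of the optimal supervised classifier has a width of the same order, wherever the labels are switched. Its data collapse therefore measures the decay exponent $\delta$ of the pair density, rather than $\nu_\perp$. For square images the collapse exponent lies in $[1,1+\delta]$, and it equals $2/(2-\delta)$ if the pair count is self-averaging. For directed percolation this is $1.087$, accidentally close to $\nu_\perp\simeq1.097$. The width also provides an order parameter that requires no prior knowledge of the threshold. In addition, we prove that both phases exist at every diffusion rate below one, and we give conditions under which the first principal component is the particle density.

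## Introduction

Machine learning (ML) is now a common tool in the study of phase transitions. In supervised learning, a classifier is trained on labelled configurations, and an exponent is obtained by collapsing its output curves for different sizes [1]. In unsupervised learning, configurations are compressed to a few variables, for example by principal component analysis (PCA) [2].

Both approaches have been extended to absorbing transitions. Ref. [3] applied them to space-time images of directed percolation (DP). Later work treated the Domany–Kinzel model [4], Siamese networks [5] and stationary configurations of the contact process [6]. Shen et al. [7] studied the PCPD, whose universality class remains open [8, 9]. They observed that the first principal component follows the density, and that an autoencoder orders the images by annihilation probability. From supervised data collapse at sizes $L\le80$, they obtained estimates of $\nu_\perp$ ranging from $1.13(1)$ to $0.99(1)$. These results are numerical, and their authors caution that finite sizes may affect them.

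Theory is more developed in equilibrium. Ref. [10] explains how a minimal network inherits the finite-size scaling of the Ising model. Ref. [11] derives the predictors that minimize the usual loss functions. The closest work to ours is that of Arnold et al. [12], who bound the slope of a classifier's output by the square root of the Fisher information. Ref. [13] relates learning by confusion to a maximum of that information. The bound of Ref. [12] is one-sided, however, and it leaves open how much information an image contains.

The present study gives matching upper and lower bounds for the PCPD, and uses them to compute the collapse exponent. The bounds need no monotonicity, stationarity or mixing, so they hold at the critical point. For the limit on precision we adapt the stopped relative entropy method of Dewan and Muirhead [14]. To attain that limit we use martingale estimating functions [15]. The main difficulty is that an image hides the reactions occurring between its rows. We overcome it with a commutator identity, which builds on the use of commutation relations for sampled Markov processes by Hansen and Scheinkman [16].

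The second section presents the model, the methods and the results. The third section is a summary, and the proofs are in the appendices. No simulations are reported.

## Optimal Learning of the PCPD

### The model of PCPD

Each site $x$ of a ring of $L$ sites, or of $\mathbb Z$, is occupied ($\eta_x=1$) or empty ($\eta_x=0$). A *pair* is a bond $(x,x+1)$ with both sites occupied. We use the rates of Ref. [7] in continuous time:

$$
\begin{aligned}
AA\varnothing\to AAA,\quad \varnothing AA\to AAA&\qquad\text{each at rate }(1-p)(1-D)/2,\\
AA\to\varnothing\varnothing&\qquad\text{at rate }p(1-D),\\
A\varnothing\leftrightarrow\varnothing A&\qquad\text{at rate }D.
\end{aligned}\tag{1}
$$

The diffusion rate $D\in[0,1)$ is fixed, and $D=0$ gives the pair-contact process (PCP). The lattice is initially full. Let $\rho_p(t)$ and $\pi_p(t)$ be the particle and pair densities on $\mathbb Z$, and let $Y_t$ be the number of pairs on the ring at time $t$.

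**Theorem 1 (two phases).** *For every $D\in[0,1)$ there is $p_0>0$ such that $\inf_t\pi_p(t)>0$ for $p\le p_0$. For $p>1/3$,*

$$
\sum_{t=0}^\infty \mathbb E_pY_t\le\frac{e^3L}{(1-D)(3p-1)}.\tag{2}
$$

The value $1/3$ is the mean-field threshold [8]. Survival has been proved for related monotone models [17, 18], but pair annihilation makes the PCPD non-monotone. Appendix E gives a block construction [19] that works for every $D$.

### Methods of ML

An *image* is the binary array $X=(\eta(0),\eta(1),\dots,\eta(T))$, with $T\ge2$. Its law is $\mathbb P_p$. Its total number of pairs is

$$
Y=Y_0+\dots+Y_T,\qquad L\le Y\le L(T+1).
$$

We fix a closed interval $I\subset(0,1)$ of annihilation probabilities, and a closed interval $I'$ in its interior. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $D$, $I$ and $I'$, and $L$ exceeds a constant of the same kind.

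#### PCA

We draw $p$ from a fixed distribution $\mu$, such as a uniform grid, and then draw $X$ from $\mathbb P_p$. The image is a vector of length $N=L(T+1)$. Its covariance matrix $\Sigma$ has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and leading unit eigenvector $v$. The first principal component is $p_1(X)=v\cdot(X-\mathbb EX)$.

#### One-neuron encoder

The encoder looks for certain patterns in each row and records what appears at the same place in the next row. Lemma 2 in Appendix C supplies finitely many patterns $\xi_j$ on a fixed window $[-m,m]$. Each is either full, or full except for two adjacent sites. Each comes with a function $f_j$, which is one of

$$
g_1=\eta_0,\qquad g_2=\eta_0\eta_1,\qquad g_3=\eta_0\eta_1(1-\eta_2).
$$

Let $K_p$ be the transition operator over one unit of time, and let $\theta_x$ be the shift by $x$. Set $\chi_{j,x}(t)=1$ if $\theta_x\eta(t)$ agrees with $\xi_j$ on $[-m,m]$, and $0$ otherwise. Define

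$$
R_j=\sum_{t<T}\sum_x\chi_{j,x}(t),\qquad
Z_j(q)=\sum_{t<T}\sum_x\chi_{j,x}(t)\big[f_j(\theta_x\eta(t+1))-K_qf_j(\theta_x\eta(t))\big].
$$

The latent variable is

$$
\hat p(X)\in\operatorname*{arg\,min}_{q\in I}\ \max_j\frac{|Z_j(q)|}{R_j}.\tag{3}
$$

If some $R_j$ vanishes, $\hat p$ is an arbitrary point of $I$. This encoder uses the rules (1), but it needs neither labels nor training.

#### Optimal classifier

Training images are generated with $q$ uniform on $I$ and are labelled $\mathbf 1_{q>p_*}$. The label threshold $p_*\in I'$ need not be the critical point $p_c$. A classifier is any function $y(X)\in[0,1]$. The expected cross-entropy is minimized by the posterior probability [11]

$$
y_*(X)=\frac{m_+(X)}{m_+(X)+m_-(X)},\qquad m_\pm(X)=\int_{q\in I,\ q\gtrless p_*}\mathbb P_q(X)\,dq.\tag{4}
$$

The output curve of a classifier is $F(q)=\mathbb E_qy(X)$. We define its *width* $w$ as the least $h$ such that $F$ varies by at least $1/2$ on $I\cap[p_*-h,p_*+h]$. The *collapse exponent* is

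$$
\nu_{\rm ML}=\lim_{L\to\infty}\frac{\ln L}{\ln(1/w)}.\tag{5}
$$

Suppose the curves $F(p_*+xL^{-1/\nu})$ converge locally uniformly to a continuous function running from $0$ to $1$. Then $w$ is of order $L^{-1/\nu}$, so $\nu=\nu_{\rm ML}$. Thus (5) is the exponent sought by any collapse procedure, including the Euclidean distance method of Ref. [7].

### Data Sets and Results

The data are the raw images defined above. Ref. [7] often truncates them at $T=L$, so we pay particular attention to this square shape.

#### Unsupervised ML of the PCP and the PCPD via PCA

Let $\rho(X)$ be the fraction of occupied pixels in an image.

**Theorem 2.** *Suppose that $\rho_p(t)\to\rho_\infty(p)$ for $\mu$-almost every $p$, and that $\rho_\infty$ has mean $\bar\rho$ and variance $\sigma^2>0$ under $\mu$. Let $T\to\infty$ with $T/L\to0$. Then*

$$
\frac{\lambda_1}{\operatorname{tr}\Sigma}\to\frac{\sigma^2}{\bar\rho(1-\bar\rho)},\qquad \frac{\lambda_2}{\lambda_1}\to0 .
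$$

*For a suitable sign of $v$, we have $p_1(X)/\sqrt N=\rho(X)-\bar\rho+o(1)$ uniformly in $X$. For $\mu$-almost every $p$, this converges to $\rho_\infty(p)-\bar\rho$ in $\mathbb P_p$-probability.*

For wide images, this proves the two observations of Ref. [7]: one component dominates, and it is linear in the density. It also shows that the threshold is the point where the limiting curve reaches its plateau. If $\rho_\infty$ decreases continuously to zero, the half-height point of that curve lies strictly below $p_c$.

#### Unsupervised ML of the PCP and the PCPD via the encoder

We next ask how finely images can be clustered by $p$. The total variation distance $d_{\rm TV}(\mathbb P_p,\mathbb P_q)$ is the largest difference in mean output that any $[0,1]$-valued function of the image can produce.

**Theorem 3 (optimal resolution).** *For all distinct $p,q\in I$, all $T\ge2$ and all $u,\varepsilon>0$,*

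$$
\mathbb P_p\big(|\hat p-p|\ge\varepsilon,\ Y>u\big)\le\frac{C}{\varepsilon^2u},\tag{6}
$$

$$
\mathbb P_p(Y>u)-\frac{C}{(p-q)^2u}\ \le\ d_{\rm TV}(\mathbb P_p,\mathbb P_q)\ \le\ \mathbb P_p(Y>u)+C|p-q|\sqrt u.\tag{7}
$$

If $(p-q)^2Y\to\infty$ in probability, the two parameter values can be separated with vanishing error. If $(p-q)^2Y\to0$, no autoencoder or other method does asymptotically better than guessing. The encoder (3) is therefore optimal up to a constant factor.

#### Supervised learning of the PCP and the PCPD

**Theorem 4 (width and collapse).** *There is $\alpha>0$ such that the following holds for all $p_*\in I'$, $T\ge2$ and $n>0$.*

*(a) If $\mathbb P_{p_*}(Y>n)\le1/8$, every classifier has $w\ge c/\sqrt n$.*

*(b) If $\mathbb P_{p_*}(Y\le n)\le\alpha$, the optimal classifier has $w\le C/\sqrt n$. Its output curve crosses $1/2$ within $C/\sqrt n$ of $p_*$.*

*(c) Suppose that $\mathbb P_{p_*}(n_L/b<Y\le bn_L)\to1$ for a sequence $n_L$ and a constant $b>1$. Then the optimal curves $F(p_*+x/\sqrt{n_L})$ collapse in the following sense. Every sequence of sizes has a subsequence along which they converge locally uniformly to a Lipschitz function, with limits $0$ at $-\infty$ and $1$ at $+\infty$.*

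The crossing thus reproduces whichever threshold was used for the labels. To evaluate the width, put

$$
A_p(T)=\sum_{t=0}^T\pi_p(t).
$$

We say that $p_*$ has decay exponent $\delta\in[0,1]$ if $A_{p_*}(T)=T^{1-\delta+o(1)}$. At $p_c$ this follows from the usual definition $\pi_{p_c}(t)=t^{-\delta+o(1)}$.

**Theorem 5 (the learned exponent).** *The optimal classifier has the following properties.*

*(a) Let $T=o(\sqrt L)$. For every $p_*\in I'$, the collapse of Theorem 4(c) occurs with $n_L=LA_{p_*}(T)$, and for large $L$*

$$
c\le w^2LA_{p_*}(T)\le C.\tag{8}
$$

*(b) Let $p_*$ have decay exponent $\delta$, and let $T=\lceil L^a\rceil$ with $0<a<1/(1+\delta)$. Then*

$$
\nu_{\rm ML}=\frac{2}{1+a(1-\delta)}.\tag{9}
$$

*(c) Let $p_*$ have decay exponent $\delta$, and let $T=L$. Then every limit point in (5) lies in $[1,1+\delta]$. If also $\ln Y/\ln L\to2-\delta$ in probability, then $\nu_{\rm ML}=2/(2-\delta)$.*

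*(d) Let $T=L$. Then $\nu_{\rm ML}=1$ for $p_*\le p_0$, and $\nu_{\rm ML}=2$ for $p_*>1/3$.*

Parts (a) and (d) use no scaling hypothesis. The extra condition in (c) says that the pair count is self-averaging. It is expected whenever the dynamic exponent $z$ exceeds $1$, since the correlation length $L^{1/z}$ is then much smaller than $L$. We do not prove it.

The exponent (9) varies with the shape of the image, so it cannot be identified with $\nu_\perp$. Table 1 evaluates it at published values of $\delta$.

| Image shape | DP, $\delta=0.1595$ [20] | PCPD, $\delta=0.173$ [9] | Assumption |
|---|---|---|---|
| $T=L^{1/2}$ | 1.408 | 1.415 | decay law |
| $T=L^{3/4}$ | 1.227 | 1.234 | decay law |
| $T=L$ | between 1 and 1.16 | between 1 and 1.173 | decay law |
| $T=L$ | 1.087 | 1.095 | decay law and self-averaging |

**Table 1.** Collapse exponent of the optimal classifier at $p_*=p_c$, from Theorem 5. For comparison, DP has $\nu_\perp=1.0969$ [20].

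Equation (8) also gives a supervised method that does not need $p_c$ in advance. Take $T\to\infty$ with $T=o(\sqrt L)$, vary the label threshold, and record $\Omega(p_*)=1/(LTw^2)$. Then

$$
c\,\frac{A_{p_*}(T)}{T}\le\Omega(p_*)\le C\,\frac{A_{p_*}(T)}{T}.\tag{10}
$$

Hence $\Omega$ stays bounded away from zero exactly when the time-averaged pair density does, which identifies the active phase. The constants do not depend on $p_*$. So if the stationary pair density is $(p_c-p)^{\beta+o(1)}$, the limiting values of $\Omega$ obey the same law. The widths then determine $p_c$, $\beta$ and $\delta$, and the usual scaling relation gives $\nu_\parallel=\beta/\delta$.

#### Discussion

Within their quoted errors, all six supervised estimates of Ref. [7] lie in the interval $[1,1.16]$. Theorem 5 shows that an optimal classifier on square images gives a value in $[1,1+\delta]$ whatever $\nu_\perp$ may be. Agreement with the DP value $1.097$ is therefore not evidence that $\nu_\perp$ has been measured. In Table 1, the non-DP value $\delta=0.173$ reproduces that number more closely than DP itself.

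Theorem 3 does constrain the true exponent. Take $T=\lceil L^z\rceil$, and suppose that $\mathbb E_{p_c}Y\le L^{1+z(1-\delta)+o(1)}$. Suppose also that the mean of some $[0,1]$-valued observable at $p_c+xL^{-1/\nu_\perp}$ converges to a non-constant function of $x$. For some $x$, the distance in (7) is then eventually at least a constant $2d>0$. Choosing $u=\mathbb E_{p_c}Y/d$ and using Markov's inequality shows that $\mathbb E_{p_c}Y$ is at least of order $L^{2/\nu_\perp}$. Therefore

$$
\nu_\perp\ge\frac{2}{1+z(1-\delta)}.\tag{11}
$$

This is an analogue of the bounds in Refs. [14, 21]. If $\ln Y/\ln L\to1+z(1-\delta)$ in probability, Theorem 4 shows that $\nu_{\rm ML}$ equals the right side of (11). For DP this is $0.859$, so longer images would not recover $\nu_\perp$ either.

Our results are asymptotic, and we have not evaluated their constants. A finite trained network need not reach the optimum (4), and then only the bound of Theorem 4(a) applies to it. We therefore do not claim to have derived the individual values in Ref. [7].

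## Conclusion

We have determined the limits of unsupervised and supervised learning from PCPD images.

First, both phases exist for every $D<1$. For wide images, the first principal component converges to the centred stationary density whenever that density exists and varies over the data set.

Second, the best possible resolution in $p$ is of order $Y^{-1/2}$, and one latent variable attains it throughout the phase diagram.

Third, the optimal classifier produces crossings and data collapse at non-critical label thresholds as well as at $p_c$. Its collapse exponent is set by $\delta$ and by the shape of the image, and its width yields an order parameter.

The universality class of the PCPD remains open. Our results indicate that optimal supervised learning on raw images should address it through $\delta$ and $\beta$.

## Appendix A: Finite speed of propagation

We use the standard graphical construction [19]. Each bond $x=(x,x+1)$ carries a rate-one Poisson process of *marks*. Each mark is independently an exchange, an annihilation, a right fission or a left fission, with probabilities equal to the rates in (1). An exchange swaps the two sites. The other marks act only on a pair: they empty it, fill $x+2$, or fill $x-1$, respectively.

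Only marks on the bonds $x-1$, $x$ and $x+1$ can destroy a pair at $x$. Hence, from any initial state,

$$
\mathbb EY_{t+s}\ge e^{-3s}\,\mathbb EY_t,\qquad\text{and likewise}\qquad\pi_p(t+s)\ge e^{-3s}\pi_p(t).\tag{12}
$$

Put $Q_{p,q}=(K_q-K_p)/(q-p)$, with $Q_{p,p}=\partial_pK_p$.

**Lemma 1.** *(i) Let $U,V\in[0,1]$ depend on the histories up to time $t$ of two intervals of at most three sites, at distance $d$. From any deterministic initial state,*

$$
|\operatorname{Cov}(U,V)|\le Ce^{6t-d/6}.
$$

*From the full state, the means of $U$ on the ring and on $\mathbb Z$ differ by at most $Ce^{6t-L/6}$.*

*(ii) Each $Q_{p,q}g_i(\eta)$ is Lipschitz in $(p,q)$, uniformly in $\eta$ and $L$. If $\eta$ and $\eta'$ agree on $[-m,m]$, then*

$$
|Q_{p,q}g_i(\eta)-Q_{p,q}g_i(\eta')|\le Ce^{-m/6}.
$$

*Here each configuration may be on $\mathbb Z$ or on a ring with $L>2m+1$.*

*Proof.* A mark on bond $x$ involves only the sites $x-1,\dots,x+2$. Follow an interval backwards from time $t$. Whenever the four sites of a mark meet the interval and protrude beyond one end, move that end outwards by three. Each end moves at rate three. The larger of the two final displacements, $\ell$, therefore satisfies

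$$
\mathbb P(\ell\ge r)\le2\,\mathbb P\big(\mathrm{Poisson}(3t)\ge r/3\big)\le2e^{6t-r/3}.
$$

The event $\{\ell<r\}$, and on it the history of the original interval, are determined by the initial states and marks within distance $r+2$. Truncating $U$ and $V$ to such events with $r=d/2-5$ makes them independent. Truncating with $r=L/2-10$ makes the ring and the line agree. This proves (i).

For (ii), take $t=1$. Let $M$ be the number of marks whose sites meet the growing interval. It has an exponential tail, because

$$
\mathbb P(M>k)\le\mathbb P(\ell\ge k/10)+\mathbb P\big(\mathrm{Poisson}(k/5+8)>k\big).
$$

Condition on the positions and times of the marks. These determine $\ell$ and $M$, and their law does not depend on $p$. The value of $g_i$ then depends on $M$ independent types. The law of each type is affine in $p$, with a derivative of $\ell^1$ norm at most $2$. So the first two $p$-derivatives of the conditional mean are bounded by $2M$ and $4M^2$.

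Since $Q_{p,q}$ is an average of first derivatives, the Lipschitz bound follows. The conditional means for $\eta$ and $\eta'$ coincide when $\ell<m-5$. The Cauchy–Schwarz inequality bounds the remaining contribution by $Ce^{-m/6}$. ∎

## Appendix B: Principal component analysis

*Proof of Theorem 2.* Let $b_p$ and $\Sigma_p$ be the mean and covariance of $X$ under $\mathbb P_p$. Then

$$
\Sigma=\int\Sigma_p\,d\mu+\operatorname{Cov}_\mu(b_p).
$$

Bound the entries of $\Sigma_p$ by $1$ at spatial distances below $36T$, and by Lemma 1(i) otherwise. Every absolute row sum is then at most $CT^2$, so $\|\Sigma_p\|\le CT^2=o(N)$.

Let $\mathbf e$ be the constant unit vector with positive entries. By Lemma 1(i) and the convergence of $\rho_p(t)$, we have $\|b_p/\sqrt N-\rho_\infty(p)\mathbf e\|\to0$. Bounded convergence gives

$$
\|\Sigma/N-\sigma^2\mathbf e\mathbf e^{\mathsf T}\|\to0.
$$

Hence $\lambda_1/N\to\sigma^2$, $\lambda_2/N\to0$, and $\|v-\mathbf e\|\to0$ for a suitable sign. The pixels are binary, so $\operatorname{tr}\Sigma/N\to\bar\rho(1-\bar\rho)$. The formula for $p_1$ follows from $\|X-\mathbb EX\|\le\sqrt N$. Finally, the variance of $\rho(X)$ under $\mathbb P_p$ is $\mathbf e^{\mathsf T}\Sigma_p\mathbf e/N\to0$. ∎

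## Appendix C: The encoder

The first lemma shows that sampling at integer times cannot hide a change of $p$.

**Lemma 2.** *There are $m$, $c_0>0$ and finitely many $(\xi_j,f_j)$, of the form described in the Methods, with the following property. For all $p,q\in I$ there are an index $j$ and a sign $s$ such that*

$$
s\,Q_{p,q}f_j(\eta)\ge c_0
$$

*whenever $L\ge2m+10$ and $\eta$ agrees with $\xi_j$ on $[-m,m]$.*

*Proof.* Work first on a ring, with generator $G_p$ and $K_p=e^{G_p}$. The generator is affine in $p$, so $G_q=(q/p)G_p+(1-q/p)G_0$. Since $[G_p,K_p]=[G_q,K_q]=0$, the operator $Q=Q_{p,q}$ satisfies

$$
[G_q,Q]=-\frac{[G_q,K_p]}{q-p}=\frac1p\,[G_0,K_p].\tag{13}
$$

The two outer expressions also agree at $q=p$, by continuity.

Apply (13) to $g_1$ and evaluate at the full state $\mathbf 1$. Let $\mathbf 1^x$ be the full state with bond $x$ emptied. For every function $h$,

$$
G_qh(\mathbf 1)=q(1-D)\sum_x\big[h(\mathbf 1^x)-h(\mathbf 1)\big].
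$$

In particular $G_0h(\mathbf 1)=0$. Also, any linear functional $\Lambda$ invariant under translations and reflections satisfies

$$
\Lambda(G_qg_1)=(1-D)\big[(1-q)\Lambda(g_3)-2q\Lambda(g_2)\big].
$$

This applies to $\Lambda(h)=Qh(\mathbf 1)$ and to $\Lambda(h)=K_ph(\mathbf 1)$. After division by $1-D$, Eq. (13) becomes

$$
q\sum_x\big[Qg_1(\mathbf 1^x)-Qg_1(\mathbf 1)\big]+2q\,Qg_2(\mathbf 1)-(1-q)\,Qg_3(\mathbf 1)=-\frac1pK_pg_3(\mathbf 1).\tag{14}
$$

By Lemma 1, the summands are bounded by $Ce^{-|x|/6}$ and each term converges as $L\to\infty$. So (14) holds on $\mathbb Z$.

The right side of (14) is nonzero. Indeed, $g_3=1$ at time one if the only mark on the bonds $-2,\dots,4$ is an annihilation on bond $2$. This has probability $p(1-D)e^{-7}$. Hence for each $(p,q)\in I^2$ we have $Q_{p,q}g_i(\xi)\ne0$ for some $i$ and some $\xi$ of the form $\mathbf 1$ or $\mathbf 1^x$.

By continuity in $(p,q)$ and compactness of $I^2$, finitely many choices $(\xi_j,f_j)$ suffice, with $\max_j|Q_{p,q}f_j(\xi_j)|\ge2c_0>0$ on $I^2$. Choose $m\ge2$ so that $[-m,m]$ contains all the emptied bonds and the error in Lemma 1(ii) is at most $c_0$. ∎

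We also use a standard martingale estimate.

**Lemma 3.** *Let $M_t$ be a martingale with $M_0=0$ and $\operatorname{Var}(M_{t+1}-M_t\mid\mathcal F_t)\le\kappa a_t$, where $a_t\ge0$ is $\mathcal F_t$-measurable. Put $H=\sum_{t<T}a_t$. Then for $\lambda,r>0$,*

$$
\mathbb P(|M_T|\ge\lambda H,\ H\ge r)\le\frac{4\kappa}{\lambda^2r}.
$$

*Proof.* Keep only the increments for which $a_0+\dots+a_t\le2^{k+1}r$. Their sum has variance at most $\kappa2^{k+1}r$, and it equals $M_T$ on $\{2^kr\le H<2^{k+1}r\}$. By Chebyshev's inequality, this range of $H$ contributes at most $2^{1-k}\kappa/(\lambda^2r)$. Sum over $k\ge0$. ∎

The next lemma shows that each pattern occurs at least in proportion to the number of pairs.

**Lemma 4.** *There is $\gamma>0$ such that $\mathbb P_p(Y>u,\ R_j<\gamma u)\le C/u$ for all $j$, $p\in I$ and $u>0$.*

*Proof.* Let $E_{x,t}$ be the event that the marks during $(t,t+1]$ on the bonds $x-m-2,\dots,x+m+2$ are exactly the following, in order:

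1. right fissions on $x,x+1,\dots,x+m-2$;
2. left fissions on $x,x-1,\dots,x-m+1$;
3. if $\xi_j$ has an emptied bond, an annihilation on its translate by $x$.

Its probability $\omega$ is at least some $\omega_0>0$, uniformly on $I$. If there is a pair at $x$ at time $t$, then $E_{x,t}$ forces $\chi_{j,x}(t+1)=1$, whatever the other sites contain.

Let $Y'=Y_0+\dots+Y_{T-2}$. Since $Y'\ge L$, we have $Y\le Y'+2L\le3Y'$. Moreover,

$$
R_j\ge\omega Y'+\sum_{t\le T-2}\sum_x\eta_x(t)\eta_{x+1}(t)\,(\mathbf 1_{E_{x,t}}-\omega).
$$

Events at distances above $2m+4$ are independent. The double sum is thus a martingale whose increments have conditional variances at most $(4m+9)Y_t$. Lemma 3 gives $\mathbb P_p(Y'\ge u/3,\ R_j<\omega Y'/2)\le C/u$. Take $\gamma=\omega_0/6$. ∎

For the converse, let $\tau$ be the first $t$ with $Y_0+\dots+Y_t>u$, or $T$ if there is none. Let $\mathbb P_p^u$ be the law of the image stopped at row $\tau$. The stopped image determines whether $Y\le u$, and in that case it is the whole image.

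**Lemma 5.** *For $p,q\in I$, the relative entropy satisfies $\mathrm{KL}(\mathbb P_q^u\,\|\,\mathbb P_p^u)\le C(q-p)^2u$.*

*Proof.* Consider two finite-state jump processes with the same initial state and with rates $r_q$ and $r_p$. The relative entropy of their paths on $[0,1]$ is

$$
\mathbb E_q\int_0^1\sum\Big(r_q\ln\frac{r_q}{r_p}-r_q+r_p\Big)ds\le\mathbb E_q\int_0^1\sum\frac{(r_q-r_p)^2}{r_p}\,ds,
$$

where the sum runs over the available transitions. Exchanges contribute nothing. Each pair contributes at most $(1-D)(q-p)^2/[p(1-p)]$.

Observing only the endpoint cannot increase relative entropy. By (12), the step from row $t$ to row $t+1$ therefore costs at most $C(q-p)^2\,\mathbb E_q[Y_{t+1}\mid\eta(t)]$. The chain rule gives

$$
\mathrm{KL}(\mathbb P_q^u\,\|\,\mathbb P_p^u)\le C(q-p)^2\,\mathbb E_q[Y_1+\dots+Y_\tau].
$$

The last sum is empty if $\tau=0$. Otherwise $Y_\tau\le L=Y_0$, so it is at most $Y_0+\dots+Y_{\tau-1}\le u$. ∎

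*Proof of Theorem 3.* By definition,

$$
Z_j(p)-Z_j(q)=(q-p)\sum_{t<T}\sum_x\chi_{j,x}(t)\,Q_{p,q}f_j(\theta_x\eta(t)).
$$

Suppose that all $R_j$ are positive. Lemma 2 and the minimality in (3) then give

$$
c_0|\hat p-p|\le\max_j\frac{|Z_j(p)-Z_j(\hat p)|}{R_j}\le2\max_j\frac{|Z_j(p)|}{R_j}.
$$

Under $\mathbb P_p$, the sum $Z_j(p)$ is a martingale. By Lemma 1(i), its increments have conditional variances at most $C\sum_x\chi_{j,x}(t)$. Apply Lemma 3 with $\lambda=c_0\varepsilon/2$ and $r=\gamma u$, add the bound of Lemma 4, and sum over $j$. This proves (6) for $\varepsilon\le1$, and the case $\varepsilon>1$ is trivial.

For the lower bound in (7), take the event $B=\{|\hat p-p|<|p-q|/2,\ Y>u\}$. Applying (6) at $p$ and at $q$ gives

$$
\mathbb P_p(B)\ge\mathbb P_p(Y>u)-\frac{C}{(p-q)^2u},\qquad\mathbb P_q(B)\le\frac{C}{(p-q)^2u}.
$$

For the upper bound, let $B$ be any set of images. The event $B\cap\{Y\le u\}$ depends only on the stopped image. Pinsker's inequality $d_{\rm TV}\le\sqrt{\mathrm{KL}/2}$ and Lemma 5 give

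$$
\mathbb P_p(B)\le\mathbb P_p(Y>u)+\mathbb P_q(B)+C|p-q|\sqrt u.\qquad∎
$$

## Appendix D: Supervised learning

*Proof of Theorem 4.* (a) By (7), $F$ varies by at most $1/4+2Ch\sqrt n$ within distance $h$ of $p_*$. This is below $1/2$ when $h<1/(8C\sqrt n)$.

(b) Since $Y\ge L$, we may assume $n\ge L/2$. We compare $y_*$ with the rule $\mathbf 1_{\hat p>p_*}$, which errs only if $|\hat p-q|\ge|q-p_*|$. By (4) and (6),

$$
\begin{aligned}
\int_I\mathbb E_q\big[\,|y_*-\mathbf 1_{q>p_*}|\,\mathbf 1_{Y>n}\big]dq
&=\sum_{X:\,Y>n}\frac{2m_+m_-}{m_++m_-}\le2\sum_{X:\,Y>n}\min(m_+,m_-)\\
&\le2\int_I\mathbb P_q\big(|\hat p-q|\ge|q-p_*|,\ Y>n\big)\,dq\\
&\le2\int_{\mathbb R}\min\Big\{1,\frac{C}{(q-p_*)^2n}\Big\}dq\le\frac{C_1}{\sqrt n}.
\end{aligned}
$$

Let $h=x/\sqrt n$ with $x>0$ fixed. For large $L$ we have $[p_*-h,p_*+h]\subset I$, and

$$
\int_{p_*-h}^{p_*+h}|F(q)-\mathbf 1_{q>p_*}|\,dq\le\frac{C_1}{\sqrt n}+2h\sup_{|q-p_*|\le h}\mathbb P_q(Y\le n).\tag{15}
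$$

Let $B$ be an event determined by the image stopped at level $u$. Lemma 5 and the data-processing inequality for $\mathbf 1_B$ give

$$
\mathbb P_q(B)\le\frac{\ln2+C(q-p_*)^2u}{\ln(1/\mathbb P_{p_*}(B))}.\tag{16}
$$

Take $x=8C_1$. By (16) with $u=n$, we can choose $\alpha$ so that the supremum in (15) is at most $1/16$. The integral in (15) is then at most $h/4$. Since $F$ is continuous, $F\le1/4$ somewhere in $[p_*-h,p_*]$ and $F\ge3/4$ somewhere in $[p_*,p_*+h]$. Both claims follow.

(c) Apply (16) with $u=bn_L$. It shows that $\mathbb P_q(n_L/b<Y\le bn_L)\to1$, uniformly for bounded $|q-p_*|\sqrt{n_L}$. By (7), the rescaled curves $\Phi_L$ satisfy

$$
|\Phi_L(x)-\Phi_L(x')|\le C\sqrt b\,|x-x'|+o(1)
$$

on bounded intervals. The Arzelà–Ascoli argument gives locally uniform subsequential limits $\Phi$, which are Lipschitz. Equation (15) with $n=n_L/b$ gives $\int_{\mathbb R}|\Phi(x)-\mathbf 1_{x>0}|\,dx\le C_1\sqrt b$. A Lipschitz function with this property tends to $0$ at $-\infty$ and to $1$ at $+\infty$. ∎

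*Proof of Theorem 5.* Write $A=A_{p_*}(T)$ and $Y=\sum_xW_x$, where $W_x\in[0,T+1]$ counts the pairs on bond $x$. At distances below $36T$ we use $\operatorname{Cov}(W_x,W_y)\le(T+1)\mathbb EW_x$. At larger distances we use Lemma 1(i). Since $\mathbb EY\ge L$,

$$
\operatorname{Var}Y\le CT^2\,\mathbb EY+CLT^2\le C'T^2\,\mathbb EY.
$$

Suppose that $T^2=o(LA)$. As $A\le T+1$, this implies $T=o(L)$, and Lemma 1(i) gives $\mathbb EY=(1+o(1))LA$. By Chebyshev's inequality, $Y/(LA)\to1$ in probability. Theorem 4 then gives the collapse and (8).

The condition $T^2=o(LA)$ holds in (a), because $A\ge1$. It holds in (b), because $2a<1+a(1-\delta)$. Substituting $LA=L^{1+a(1-\delta)+o(1)}$ in (8) gives (9).

For (c), the bound $Y\le L(L+1)$ gives $w\ge c/L$. Next fix $a<1/(1+\delta)$, and count only the rows up to $\lceil L^a\rceil$. This shows that $Y\ge L^{1+a(1-\delta)-o(1)}$ with probability tending to one. By Theorem 4(b), every limit point in (5) is at most $2/[1+a(1-\delta)]$. This tends to $1+\delta$ as $a\uparrow1/(1+\delta)$. The last claim in (c) follows from Theorem 4(a) and (b) with $n=L^{2-\delta\pm\epsilon}$ and $\epsilon\downarrow0$.

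For (d), Theorem 1 gives $\delta=0$ when $p_*\le p_0$, so (c) applies. When $p_*>1/3$, we have $Y\ge L$ and $\mathbb EY=O(L)$. Markov's inequality and Theorem 4 show that $w$ is of order $L^{-1/2}$. ∎

## Appendix E: The two phases

*Proof of Theorem 1.* Each pair creates particles at rate at most $(1-p)(1-D)$ and removes them at rate $2p(1-D)$. The particle number starts at $L$ and is nonnegative. For $p>1/3$ this gives

$$
(1-D)(3p-1)\int_0^\infty\mathbb EY_s\,ds\le L.
$$

By (12), $\mathbb EY_t\le e^3\int_t^{t+1}\mathbb EY_s\,ds$, and (2) follows.

For survival, let $p\le1/2$ and $n\ge2$. Set $t_n=n^{3/2}$, $W=[-3n,3n]$ and $B=[-4n,4n]$. Define an auxiliary process $\zeta$ on $B$, initially occupied exactly on $[-n,n]$. It obeys the exchanges on bonds inside $B$, and the fissions whose three sites lie in $W$. It ignores all other marks.

*The auxiliary process fills $W$.* The exchanges carry the content of each site along a path, which is a reflected random walk. Let $\mathcal E_t$ be the event that no path has moved $n/2$ or more from its start by time $t$. A reflected walk is a 1-Lipschitz image of a free walk. Doob's inequality for the eighth moment therefore gives

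$$
\mathbb P(\mathcal E_{t_n}^c)\le(8n+1)\,Ct_n^4/n^8\le C'/n.
$$

On $\mathcal E_t$, the sites $0$ and $1$ stay occupied in $\zeta$ up to time $t$.

If $W$ contains both a pair and an empty site, it contains $AA\varnothing$ or $\varnothing AA$. A particle is then created at rate at least $(1-D)/4$. At most $8n+1$ particles can ever be created, so

$$
\frac{1-D}{4}\int_0^{t_n}\mathbb P\big(\zeta(s)\text{ has a pair and an empty site in }W\big)\,ds\le8n+1.
$$

Hence there is a deterministic $S\in[t_n/2,t_n]$ at which the integrand is at most $Cn^{-1/2}$.

Call the block $B\times(0,S]$ *good* if $\mathcal E_S$ holds, $\zeta(S)$ fills $W$, and no annihilation mark falls on a bond inside $B$ during $(0,S]$. This event depends only on the marks in the block, and

$$
\mathbb P(\text{good})\ge1-Cn^{-1/2}-8n^{5/2}p,\tag{17}
$$

where $C$ depends only on $D$.

*Comparison with the PCPD.* Suppose that the block is good and $\eta(0)$ fills $[-n,n]$. Induction over the marks shows that $\eta\ge\zeta$ along each path until it first touches an endpoint of $B$:

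- Exchanges inside $B$ move both processes together.
- Marks on other bonds cannot empty an interior site of $B$.
- Every fission of $\zeta$ involves only paths in $W$. By $\mathcal E_S$ these have not touched an endpoint, so the parent pair is also present in $\eta$.
- Additional fissions of $\eta$ only add particles.

Therefore $\eta(S)$ fills $W$, which contains both translates $[-n,n]\pm2n$.

*Percolation.* Translate the block by $(2nk,lS)$, for $k+l$ even and $l\ge0$. The good events have a finite range of dependence in $(k,l)$, and this range does not depend on $n$. By Ref. [22], a field with a fixed dependence range dominates an independent field of any prescribed density below one, provided its marginals are close enough to one.

In (17), choose first $n$ large and then $p_0$ small. For $p\le p_0$, the good blocks then dominate supercritical oriented site percolation, with percolation probability $\vartheta>0$. By reversing paths in that percolation, the block $(0,2l)$ is joined to the bottom row by good blocks with probability at least $\vartheta$. The initial lattice is full, so $\pi_p((2l+1)S)\ge\vartheta$ for every $l$. Equation (12) now gives $\inf_t\pi_p(t)\ge\vartheta e^{-6S}>0$. ∎

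## References

1. Carrasquilla, J. & Melko, R. G. Machine learning phases of matter. *Nat. Phys.* **13**, 431 (2017).
2. Wang, L. Discovering phase transitions with unsupervised learning. *Phys. Rev. B* **94**, 195105 (2016).
3. Shen, J., Li, W., Deng, S. & Zhang, T. Supervised and unsupervised learning of directed percolation. *Phys. Rev. E* **103**, 052140 (2021).
4. Tuo, K. et al. Supervised, semi-supervised, and unsupervised learning of the Domany–Kinzel model. arXiv:2309.13990 (2023).
5. Shen, J. et al. Learning phase transitions by siamese neural network. arXiv:2405.16769 (2024).
6. Brito, L. T. et al. Unsupervised machine learning of the contact process. arXiv:2609.16506 (2026).
7. Shen, J., Li, W., Deng, S., Xu, D., Chen, S. & Liu, F. Machine learning of pair-contact process with diffusion. *Sci. Rep.* **12**, 19728 (2022); arXiv:2112.00489.
8. Henkel, M. & Hinrichsen, H. The non-equilibrium phase transition of the pair-contact process with diffusion. *J. Phys. A* **37**, R117 (2004).
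9. Park, S.-C. Critical decay exponent of the pair contact process with diffusion. *Phys. Rev. E* **90**, 052115 (2014).
10. Kim, D. & Kim, D.-H. Emergence of a finite-size-scaling function in the supervised learning of the Ising phase transition. arXiv:2010.00351 (2020).
11. Arnold, J. & Schäfer, F. Replacing neural networks by optimal analytical predictors for the detection of phase transitions. *Phys. Rev. X* **12**, 031044 (2022).
12. Arnold, J., Lörch, N., Holtorf, F. & Schäfer, F. Machine learning phase transitions: Connections to the Fisher information. arXiv:2311.10710 (2023).
13. Issa, G. & Scalettar, R. Learning by confusion locates a parametrization-dependent Fisher information maximum. arXiv:2610.34769 (2026).
14. Dewan, V. & Muirhead, S. Upper bounds on the one-arm exponent for dependent percolation models. *Probab. Theory Relat. Fields* **185**, 41 (2023).
15. Bibby, B. M. & Sørensen, M. Martingale estimation functions for discretely observed diffusion processes. *Bernoulli* **1**, 17 (1995).
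16. Hansen, L. P. & Scheinkman, J. A. Back to the future: Generating moment implications for continuous-time Markov processes. *Econometrica* **63**, 767 (1995).
17. Durrett, R. & Neuhauser, C. Particle systems and reaction-diffusion equations. *Ann. Probab.* **22**, 289 (1994).
18. Sturm, A. & Swart, J. M. A particle system with cooperative branching and coalescence. *Ann. Appl. Probab.* **25**, 1616 (2015).
19. Durrett, R. Ten lectures on particle systems. *Lecture Notes in Math.* **1608** (Springer, 1995).
20. Jensen, I. Low-density series expansions for directed percolation: I. A new efficient algorithm with applications to the square lattice. *J. Phys. A* **32**, 5233 (1999).
21. Chayes, J. T., Chayes, L., Fisher, D. S. & Spencer, T. Finite-size scaling and correlation lengths for disordered systems. *Phys. Rev. Lett.* **57**, 2999 (1986).
22. Liggett, T. M., Schonmann, R. H. & Stacey, A. M. Domination by product measures. *Ann. Probab.* **25**, 71 (1997).
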